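\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathsf{E}}

\newtheorem{thm}{Theorem}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cla}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title{The exact threshold for trivial colors\\ in colorings of Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A color in a proper coloring of the Kneser graph $KG_{n,k}$ is trivial if its sets have a common element. We prove that, for large $k$, every proper coloring with $n-2k+2$ colors has a trivial color as soon as $n>2(k-1)^2$. This is best possible, and sharpens the bound $(2+o(1))k^2$ of Kiselev and Kupavskii. More generally, for large $k$ and every $n\ge 2(k-1)^2$, we find the exact number of colors needed when no color may be trivial.
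\end{abstract}

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$ and denote by $\binom Xk$ the family of $k$-subsets of $X$. For $n\ge 2k$, the \emph{Kneser graph} $KG_{n,k}$ has vertex set $\binom{[n]}k$, and two sets are adjacent when they are disjoint. Settling a conjecture of Kneser, Lov\'asz \cite{Lova} proved by topological means that $\chi(KG_{n,k})=n-2k+2$. We call a proper coloring with this many colors \emph{optimal}.

The color classes of a proper coloring are \emph{intersecting} families: no two of their members are disjoint. An intersecting family is \emph{trivial} if some element, called a \emph{center}, lies in all of its members. Discarding a trivial color together with its center turns an optimal coloring of $KG_{n,k}$ into one of $KG_{n-1,k}$. The colorings to which this reduction does not apply are the subject of the following two problems. The first was posed by Kiselev and Kupavskii \cite{KK1}, and the second by Katona (see \cite{Sanders}).

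\begin{prob}\label{prob1}
Find the largest $n=n(k)$ for which $KG_{n,k}$ has an optimal coloring with all colors non-trivial.
\end{prob}

\begin{prob}\label{prob2}
Find the least number $m(n,k)$ of colors in a proper coloring of $KG_{n,k}$ with all colors non-trivial.
\end{prob}

Sanders \cite{Sanders} showed that $m(n,k)=\frac{n^2}{2k(k-1)}+O_k(n)$ for fixed $k\ge3$. His lower bound requires $n$ to be exponential in $k$. A construction from \cite{KK1} gives $n(k)\ge 2(k-1)^2$ for $k\ge 3$. To our knowledge, the best result in the other direction is the following.

\begin{thm}[Kiselev and Kupavskii \cite{KK2}]\label{thmKK}
If $n,k$ are sufficiently large and $n<e^{k^{0.1}/10}$, then
$$m(n,k)>\frac{n^2}{2k(k-1)}\Big(1-\frac{5k^2}{n\ln k}\Big).$$
Moreover, $n(k)<\big(2+\frac5{\ln k}\big)k^2$ for sufficiently large $k$.
\end{thm}

Inozemtsev and Kupavskii \cite{IK} later used the same technique to bound the size of a union of non-trivial intersecting families, again for $n>(2+\varepsilon)k^2$.

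Our main result replaces Theorem~\ref{thmKK} by an exact formula, with no upper restriction on $n$. Put $g(t):=\big\lceil\frac1k\binom t2\big\rceil$ and
$$M(n,k):=\min\Big\{\sum_{i=1}^{k-1}g(n_i)\colon\ n_1+\ldots+n_{k-1}=n,\ \ n_i\ge 2k-2\text{ are integers}\Big\}.$$

\begin{thm}\label{thmmain}
There is $k_0$ such that for all $k\ge k_0$ and all $n\ge 2(k-1)^2$ we have
$$m(n,k)=M(n,k).$$
Moreover, $\binom{[n]}k$ cannot be covered by fewer than $M(n,k)$ non-trivial intersecting families.
\end{thm}

Convexity and a balanced choice of the $n_i$ show that, in this range,
$$\frac{n(n-k+1)}{2k(k-1)}\le m(n,k)<\frac{n(n-k+1)}{2k(k-1)}+k-1.$$
Near the threshold the formula is explicit, and it solves Problem~\ref{prob1} for large $k$.

\begin{cor}\label{cor1}
Let $k\ge k_0$ and $n=2(k-1)^2+j$ with $j\ge0$. Then $m(n,k)\ge n-2k+2+\lceil j/2\rceil$, with equality for $j\le 2k-2$. In particular,
$$n(k)=2(k-1)^2.$$
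\end{cor}

Aisenberg, Bonet, Buss, Cr\u aciun and Istrate \cite{ABBCI} asked whether an optimal coloring can have more than $k-1$ non-trivial colors. This is impossible for $k=2$ (Daneshpajouh \cite{D}), and possible for $k\ge3$ by the construction from \cite{KK1}. We obtain the exact maximum for large $k$.

\begin{cor}\label{cor2}
For $k\ge k_0$ and $n\ge2(k-1)^2$, the largest possible number of non-trivial colors in an optimal coloring of $KG_{n,k}$ is $2(k-1)(k-2)$.
\end{cor}

The constant $k_0$ that comes out of the proof is very large, and we make no claim about small $k$.

As in \cite{Sanders,KK2}, we pass from a coloring to a graph and look for independent $k$-sets in it. The idea that a non-trivial color is worth at most $k$ edges is also used in \cite{KK2}. To get an exact result we need two more things. First, we must control the sets that these edges do not account for. We do this with a version of the spread approximation method of Kupavskii and Zakharov \cite{KZ}. Second, Tur\'an's theorem is not accurate enough, since the extremal graphs have $k-1$ components and each of them may waste almost a whole color. We therefore show that a graph which does not split into cliques exceeds the Tur\'an bound by more than this waste. The closest earlier result of this type is the improvement of the Caro--Wei bound for graphs with few simplicial vertices due to Kelly and Postle \cite{KP}. We cannot use it directly, because we need a well-spread random independent set and not just one set. No topology is used.

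Section~\ref{sec2} contains the construction. In Section~\ref{sec3} we reduce the lower bound to a question about families of small sets, and in Section~\ref{sec4} we prove Theorem~\ref{thmmain} and its corollaries. From now on, $k$ is sufficiently large and $n\ge2(k-1)^2$. Asymptotic notation refers to $k\to\infty$ and is uniform in $n$.

\section{Upper bound construction}\label{sec2}

For a $k$-set $A$ and $x\notin A$, consider the Hilton--Milner family
$$\hh(x,A):=\{A\}\cup\Big\{F\in\binom{[n]}k\colon x\in F,\ F\cap A\ne\varnothing\Big\}.$$
It is intersecting and non-trivial. The construction below extends that of \cite{KK1}, which is the case $n_1=\ldots=n_{k-1}=2k-2$. It rests on decompositions of complete graphs into stars, which are classical (cf.\ \cite{T}). Some care is needed to get a coloring and not merely a covering.

\begin{prop}\label{propup}
We have $m(n,k)\le M(n,k)$.
\end{prop}

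\begin{proof}
Split $[n]$ into blocks $V_1,\ldots,V_{k-1}$ whose sizes attain the minimum in $M(n,k)$. Every $k$-set contains a pair that lies inside a block. We orient these pairs as follows. Consider a block of size $t$.

If $t=2k-2$, set aside a triangle, whose pairs stay unoriented. Put a regular tournament on the other $2k-5$ vertices and direct all remaining pairs towards the triangle. This gives $2k-5=g(t)-1$ vertices of out-degree $k$.

If $t\ge2k-1$, put $u=\lfloor\frac{t-1}{2k}\rfloor$. Choose integers $uk\le d_1\le\ldots\le d_t\le(u+1)k$ with sum $\binom t2$, all but at most one of them divisible by $k$. By Landau's theorem \cite{Lan}, they are the out-degrees of a tournament provided $\sum_{i\le j}d_i\ge\binom j2$ for all $j$. For $j\le2uk+1$ this holds because $d_i\ge uk$. For larger $j$ we have $t+j-1\ge2(u+1)k$, so
$$\sum_{i>j}d_i\le(t-j)(u+1)k\le\binom t2-\binom j2,$$
and the condition holds as well. Note that $\sum_i\lceil d_i/k\rceil=g(t)$.

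Let $O_x$ be the out-neighborhood of $x$, padded to the nearest multiple of $k$ with elements of the cyclically next block. We partition each $O_x$ into $k$-sets so that all the resulting sets are distinct. Sets that come from different blocks are automatically distinct. If $x,y$ lie in one block and $|O_x|=|O_y|=k$, then $O_x\neq O_y$ because the pair $xy$ is oriented. The sets $O_x$ of size $d\ge2k$ are treated afterwards, one at a time. For them $u\ge1$ and $t\le4uk\le4d$. In a random partition of $O_x$, the expected number of parts that were used earlier is thus at most $dt^2/\binom dk\le16d^3/\binom d4<1$, and a suitable partition exists.

Take the family $\hh(x,A)$ for every $x$ and every part $A$ of $O_x$. For every triangle that was set aside, take the family of $k$-sets that contain at least two of its vertices. These $M(n,k)\le n^2$ intersecting families cover $\binom{[n]}k$.

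To get a partition with non-trivial classes, we reserve for each family three of its members with empty intersection. First reserve $A$ for each $\hh(x,A)$. Then, for each $\hh(x,A)$, reserve two sets that contain $x$ and meet $A$ in different singletons. For each triangle, reserve three sets that meet it in its three pairs and are pairwise disjoint outside it. Each time there are at least $\binom{n-2k}{k-2}>3n^2$ candidates, so no set has to be reserved twice. Every other set goes to any family that contains it.
\end{proof}

\section{Reduction to families of small sets}\label{sec3}

We fix the parameters
$$K:=10^7,\qquad q:=8(K+2),\qquad C:=q^{q+2},\qquad \rho:=n^{-1/4},\qquad R:=n^{1/8}.$$
A random set $F\subset[n]$ is \emph{$\kappa$-spread} if $\Pr[S\subset F]\le\kappa^{-|S|}$ for all $S$. We call it \emph{dispersed} if $\Pr[S\subset F]\le n^K\rho^{|S|}$ for all $S$. Unlike a spread set, a dispersed set may have a bounded number of fixed elements.

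A \emph{claw} is a family of at most $k$ pairs with a common element; it may be empty. A family is \emph{small} if its members have size at least $2$ and their union has at most $C$ elements. A \emph{system} of size $m$ on $V\subset[n]$ is a list of $m$ intersecting families of subsets of $V$, each of which is a claw or is small. A set is \emph{free} if it contains no member of any of these families. The system is \emph{$r$-open} if there is a dispersed random $(r+1)$-subset of $V$ that is always free.

\begin{prop}\label{propred}
If $\binom{[n]}k$ is covered by $m\le n^2$ non-trivial intersecting families, then there is a system of size $m$ on $[n]$ that is not $(k-1)$-open.
\end{prop}

We use the spread lemma of Alweiss, Lovett, Wu and Zhang \cite{ALWZ}, as refined in \cite{FKNP}. The form below is taken from \cite{MNSZ}.

\begin{thm}\label{thmspread}
There is an absolute constant $C_0$ with the following property. Let $F$ be a $\kappa$-spread random set of size at most $k$, where $k\ge2$, and let $W$ include each element independently with probability $p\ge C_0(\log k)/\kappa$. Then, with probability at least $0.9$, the set $W$ contains a set from the support of $F$.
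\end{thm}

Let $\ff\subset\binom{[n]}k$. We say that a set $S$ with $|S|\le q$ is a \emph{kernel} of $\ff$ if there is a random member $F$ of $\ff$ such that $F\supset S$ always and $F\setminus S$ is $R$-spread. The first paragraph of the next proof follows \cite{KZ}, and the last one uses the branching argument of Erd\H os and Lov\'asz \cite{EL}.

\begin{lemma}\label{lemker}
Let $\ff\subset\binom{[n]}k$ be intersecting and non-trivial. There is an intersecting family $\cS$, which is a claw or is small, such that every $F\in\ff$ containing a kernel of $\ff$ contains a member of $\cS$.
\end{lemma}

\begin{proof}
We first show that any two kernels $S,S'$, possibly equal, intersect. Suppose not, and let $F,F'$ be the corresponding random sets. Condition $F$ on missing $S'$, and $F'$ on missing $S$. Each of these events has probability at least $1-q/R\ge1/2$, so $F\setminus S$ and $F'\setminus S'$ are now $(R/2)$-spread. Let $W$ be a uniformly random subset of $[n]$. Since $R\ge k^{1/4}$, Theorem~\ref{thmspread} applies to $W$ and to its complement. Thus, for some $W$, some value of $F\setminus S$ lies in $W$ and some value of $F'\setminus S'$ lies outside $W$. These values of $F$ and $F'$ are disjoint, a contradiction.

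If there are no kernels, take $\cS=\varnothing$. If all kernels contain an element $x$, pick $A\in\ff$ with $x\notin A$ and take the claw $\{\{x,y\}\colon y\in A\}$.

Otherwise, consider the intersecting families $\cS$ of sets of size at most $q$ such that every kernel contains a member of $\cS$. The kernels themselves form such a family. Choose one with $\sum_{S\in\cS}|S|$ minimal. It contains no singleton, as the kernels have no common element. Every proper subset $Y$ of a member of $\cS$ is disjoint from some $S_Y\in\cS$, since otherwise that member could be replaced by $Y$. Hence each member of $\cS$ can be built from $Y=\varnothing$ by repeatedly adding to $Y$ an element of $S_Y$. So at most $q^j$ members have size $j$, and the union of $\cS$ has at most $\sum_{j\le q}jq^j\le C$ elements.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propred}]
Apply Lemma~\ref{lemker} to each of the families $\ff_1,\ldots,\ff_m$ of the covering. Suppose that the resulting system is $(k-1)$-open, and let $F$ be a dispersed free $k$-set. For some $i$, the event $F\in\ff_i$ has probability at least $n^{-2}$. Condition on this event, and choose $S$ that maximizes $R^{|S|}\Pr[S\subset F]$. Comparing with the empty set, we get
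$$1\le R^{|S|}\Pr[S\subset F]\le n^{K+2-|S|/8},$$
so $|S|\le q$. By the maximality of $S$, the set $F\setminus S$ conditioned on $S\subset F$ is $R$-spread. Thus $S$ is a kernel of $\ff_i$. By Lemma~\ref{lemker}, the values of $F$ that contain $S$ are not free, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thmmain}}\label{sec4}

We begin by replacing $M(n,k)$ with a linear function. Direct calculation gives
\begin{equation}\label{eqg}
\begin{gathered}
g(2k-2)=2k-4,\qquad g(2k-1)=2k-2,\qquad g(2k)=2k-1,\\
g(t)\ge2t-2k-1\quad\text{for all integers }t.
\end{gathered}
\end{equation}
We also use the following linear form of the Tur\'an bound:
$$T_s(N,r):=\Big(s-\frac12\Big)N-\frac{s^2}2\,r,\qquad\text{so that}\qquad\binom t2=T_s(t,1)+\frac{(t-s)^2}2.$$
We say that $n$ is in the \emph{low range} if $n\le2k(k-1)$, and in the \emph{high range} otherwise.

\begin{lemma}\label{lemline}
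There are reals $a,b>0$ and $\sigma\ge\max\{2k,\sqrt n\}$ such that $b\ge a\sigma/3$ and
\begin{itemize}
\item[(i)] $M(n,k)<an-b(k-1)+1$;
\item[(ii)] $at-b\le\max\{t-2,g(t)\}$ for all positive integers $t$;
\item[(iii)] in the low range, $a=\frac32$, $b=k+1$ and $\sigma=2k+\frac12$;
\item[(iv)] in the high range, $k(aN-br)\le T_\sigma(N,r)+0.205\,\sigma r$ for all $N,r\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
In the low range put $t_1=2k-2$ and $t_2=2k$. In the high range let $t_1<t_2$ be the abscissas of consecutive vertices of the lower convex hull of $\{(t,g(t))\colon t\ge2k\}$ with $t_1\le\frac n{k-1}\le t_2$. In both cases let $at-b$ be the linear function that agrees with $g$ at $t_1$ and $t_2$. By convexity, $at-b\ge\frac1k\binom t2$ for all real $t\in[t_1,t_2]$. Hence $g(t)<at-b+1$ for all integers in this interval. We can write $n$ as a sum of $k-1$ such integers, all but at most one of which equal $t_1$ or $t_2$. This gives (i).

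In the low range, $a$ and $b$ are as in (iii), and we put $\sigma=2k+\frac12$. The inequalities for $b$ and $\sigma$ are clear. We have $at-b\le t-2$ for $t\le2k-2$, and $at-b\le g(t)$ for $t\ge2k-2$ by \eqref{eqg}.

Now consider the high range. By \eqref{eqg} we have $a\ge2$. For $t\ge2k$ we have $at-b\le g(t)$ by the choice of the line, and for $t<2k$ we have $at-b\le g(2k)-2(2k-t)\le g(t)$. This proves (ii). Put $\sigma=ak+\frac12$ and $\gamma=\frac{\sigma^2}{2k}-b$, so that $k(aN-br)=T_\sigma(N,r)+\gamma kr$. We claim that $\gamma\le0.205a$. This implies (iv), and also $kb\ge\sigma^2/3\ge ka\sigma/3$. Since $b>0$, the inequality $at-b\ge\frac1k\binom t2$ at $t=\frac n{k-1}$ then gives $\sigma\ge\frac n{2k}$. Together with $\sigma\ge2k$, this yields $\sigma\ge\sqrt n$.

It remains to bound $\gamma$. For every integer $t\ge2k$, the inequality $at-b\le g(t)$ reads
\begin{equation}\label{eqgamma}
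\gamma\le\Big(g(t)-\frac1k\binom t2\Big)+\frac{(t-\sigma)^2}{2k}.
\end{equation}
If $a\ge5$, the integer $t$ closest to $\sigma$ gives $\gamma\le1+o(1)\le0.205a$.

Let $a<5$. Write $a=u\pm\theta$ with an integer $u\ge2$ and $0\le\theta\le\frac12$. With the same sign, consider $t=uk+\frac12\pm y$ for $y\in\{\frac12,\frac32,\ldots\}$. Then $|t-\sigma|=|y-\theta k|$ and
$$\frac1k\binom t2\equiv\omega+\frac{y^2-1/4}{2k}\pmod 1,$$
where $\omega\in\{0,\frac12\}$ does not depend on $y$, and $\omega=0$ if $u=2$. The right-hand side is an integer at the real points $z_j=\sqrt{2k(j+\omega)+1/4}$, $j=0,1,\ldots$ Let $z$ be the one closest to $\theta k$, and take the largest admissible $y\le z$. Since $z_{j+1}-z_j=2k/(z_j+z_{j+1})\le\sqrt{2k}$, we have $|z-\theta k|\le\sqrt k+1$ in all cases. Moreover, $|z-\theta k|\le\sqrt{k/2}$ if $u=2$, and $|z-\theta k|\le2k^{1/3}$ if $\theta\ge k^{-1/3}$. The first term in \eqref{eqgamma} is at most $\frac{z^2-y^2}{2k}\le\frac zk=\theta+o(1)$. Therefore
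$$\gamma\le o(1)+\begin{cases}\theta&\text{if }\theta\ge k^{-1/3},\\ 1/4&\text{if }\theta<k^{-1/3}\text{ and }u=2,\\ 1/2&\text{if }\theta<k^{-1/3}\text{ and }u\ge3.\end{cases}$$
As $\theta\le\min\{a-2,\frac12\}\le a/5$, in each case $\gamma\le a/5+o(1)\le0.205a$.
\end{proof}

Fix $a,b,\sigma$ as in Lemma~\ref{lemline}. Most of the work goes into the next statement.

\begin{thm}\label{thmkey}
Let $0\le r\le k-1$, and consider a system of size $m<aN-br$ on a set $V\subset[n]$ with $|V|=N$. In the low range, assume also that $km\le T_\sigma(N,r)+k^2$. Then the system is $r$-open.
\end{thm}

Before proving it, let us derive the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thmmain}]
By Proposition~\ref{propup}, only the statement about coverings is left. Suppose that $m\le M(n,k)-1$ non-trivial intersecting families cover $\binom{[n]}k$, and put $r=k-1$. Then $m<an-br$ by Lemma~\ref{lemline}(i). In the low range, using $n\ge2r^2$, we also get
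$$km-T_\sigma(n,r)<-\frac{kn}2+\Big(k^2+\frac18\Big)r\le\Big(k+\frac18\Big)r\le k^2.$$
Thus Theorem~\ref{thmkey} contradicts Proposition~\ref{propred}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor1} and~\ref{cor2}]
By \eqref{eqg}, $g(t)\ge\frac32t-k-1$ for $t\ge2k-2$. Hence $M(n,k)\ge\frac32n-(k^2-1)=n-2k+2+j/2$. For $j\le2k-2$, Lemma~\ref{lemline}(i) shows that $M(n,k)$ is the ceiling of this number. Corollary~\ref{cor1} follows.

Now take an optimal coloring with $t$ trivial colors, and delete $t$ elements that include a center of each of them. Say the remaining ground set is $[n']$, where $n'=n-t$, and suppose that $n'>2(k-1)^2$. The restrictions of the $n'-2k+2$ non-trivial colors cover $\binom{[n']}k$. If a restriction has a center $x\in[n']$, take a set of that color which avoids $x$, and extend its part in $[n']$ to a $k$-set $A\subset[n']\setminus\{x\}$. The restriction is then contained in the family $\hh(x,A)$ on $[n']$. We obtain a covering by $n'-2k+2<M(n',k)$ non-trivial intersecting families, which is impossible. So $n'\le2(k-1)^2$, that is, $n'-2k+2\le2(k-1)(k-2)$. For equality, start from the coloring of Proposition~\ref{propup} on $2(k-1)^2$ elements and add one trivial color for each further element.
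\end{proof}

\subsection{Proof of Theorem~\ref{thmkey}}

The \emph{graph} $G$ of a system on $V$ has as its edges all pairs that are contained in a member of one of the families. A pair is \emph{solid} if it is itself a member of one of the families. Each family contributes at most $k$ edges, because $\binom C2\le k$. We write $e(X)$ for the number of edges inside $X$, $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$, and $\Gamma[x]$ for the closed neighborhood of $x$. A member of size at least $3$ spans a triangle in $G$, and so
\begin{equation}\label{eqfree}
\text{a set is free if the edges inside it form a matching with no solid pair.}
\end{equation}
We call $x$ \emph{simplicial} if all pairs inside $\Gamma[x]$ are solid.

The following two lemmas are proved in the next subsections. In both of them we are given a system on $V\subset[n]$ with $|V|=N$, and $1\le r\le k-1$.

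\begin{lemma}\label{lemA}
Suppose that $s:=N/r\ge\sigma/3$, that at most $N/100$ vertices are simplicial, and that $e(V)\le T_s(N,r)+0.21N$. Then the system is $r$-open.
\end{lemma}

\begin{lemma}\label{lemB}
Let $n$ be in the low range, and let $e(V)=T_\sigma(N,r)+kw$ with $0.4r\le w\le k$. Suppose that at most $C^2k$ edges are not solid, and that some set of at least $0.999(r+w)$ vertices contains no solid pair. Then the system is $r$-open.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thmkey}]
We use induction on $r$. Since $m\ge0$, we have $N>br/a\ge\sigma r/3$. If $r=0$, then any fixed vertex forms a dispersed free set. Let $r\ge1$.

\medskip
{\bf Case 1: at least $\sigma/1000$ simplicial vertices have the same closed neighborhood $X$.}
Let $m'$ be the number of families that have a pair inside $X$ as a member. Every pair inside $X$ is solid, so $km'\ge\binom{|X|}2\ge T_\sigma(|X|,1)$. Also $m'\ge|X|-2$, by the elementary fact that $\chi(KG_{t,2})=t-2$. Hence $m'\ge a|X|-b$ by Lemma~\ref{lemline}(ii).

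These $m'$ families are intersecting, so none of their members avoids $X$. Discard them, and remove from the other families all members that meet $X$. We get a system of size $m-m'$ on $V\setminus X$ that satisfies the hypotheses with $r-1$ in place of $r$. By induction there is a dispersed free $r$-subset of $V\setminus X$. Add to it an independently and uniformly chosen simplicial vertex $x$ with $\Gamma[x]=X$. The new set is free in the original system, since every member that contains $x$ lies inside $X$. It is dispersed because $1000/\sigma\le\rho$.

\medskip
{\bf Case 2: Case 1 fails, and more than $N/100$ vertices are simplicial.}
Adjacent simplicial vertices have equal closed neighborhoods. Choose $r+1$ simplicial vertices one by one, each uniformly among those outside the closed neighborhoods of the earlier ones. There are always at least $N/100-r\sigma/1000\ge N/200$ options. The resulting set is independent in $G$, and it contains a given set $S$ with probability at most $(200(r+1)/N)^{|S|}\le(1200/\sigma)^{|S|}\le\rho^{|S|}$.

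\medskip
{\bf Case 3: at most $N/100$ vertices are simplicial.}
Put $s=N/r$. By Lemma~\ref{lemA} we may assume that
\begin{equation}\label{eqexcess}
\begin{aligned}
e(V)>T_s(N,r)+0.21N&=T_\sigma(N,r)+r\Big(\frac{(s-\sigma)^2}2+0.21s\Big)\\
&>T_\sigma(N,r)+0.205\,\sigma r.
\end{aligned}
\end{equation}
In the high range this contradicts $e(V)\le km<k(aN-br)$ and Lemma~\ref{lemline}(iv).

So we are in the low range, and it is enough to check the hypotheses of Lemma~\ref{lemB}. Define $w$ by $e(V)=T_\sigma(N,r)+kw$. Then $w\ge0.4r$ by \eqref{eqexcess}. Let $L$ be the number of families that are not claws. We have
\begin{equation}\label{eqL}
e(V)\le km-(k-C^2)L.
\end{equation}
As $km\le T_\sigma(N,r)+k^2$, it follows that $w\le k$ and $L\le2k$. In particular, at most $C^2k$ edges are not solid.

Let $\alpha$ be the largest size of a set with no solid pair, and put $L_0:=N-m-\alpha$. Deleting a center of each claw leaves a set $Y$ with $|Y|\ge N-m+L$. The pairs in each of the other families can be destroyed by deleting both ends of one of them. Hence $\alpha\ge|Y|-2L$, and so $L_0\le L$. If $L_0>0$, then $|Y|\ge L$, so $Y$ contains at most $C^2|Y|/2$ solid pairs, and Tur\'an's theorem gives $L_0\le|Y|\le(C^2+1)\alpha$. Thus $C^2L_0\le2C^4\alpha$ in any case. Using \eqref{eqL} and $2m<3N-2(k+1)r$, we get
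\begin{align*}
e(V)\le km-(k-C^2)L_0&\le k(2m-N+\alpha)+2C^4\alpha\\
&<T_\sigma(N,r)-kr+\frac r8+(k+2C^4)\alpha.
\end{align*}
Therefore $\alpha\ge0.999(r+w)$, and Lemma~\ref{lemB} applies.
\end{proof}

\subsection{Proof of Lemma~\ref{lemA}}

We run the random greedy algorithm for independent sets. As in the analysis of random pivoting in \cite{ACN}, induced paths of length two work in our favor. A non-simplicial vertex either starts many such paths, or provides a pair of vertices that can be taken cheaply. We take such pairs deterministically, but only a bounded number of times.

\medskip
{\bf The process.}
We maintain a set $I$ of chosen vertices, a set $U$ of available vertices and a counter $f$. Initially $I=\varnothing$, $U=V$ and $f=0$. In this subsection, neighborhoods and simplicial vertices refer to the current graph $G[U]$. We put $D_x:=|\Gamma[x]|$ and $\partial(X):=e(X,U\setminus X)$, and we let $p(U)$ be the number of non-simplicial vertices.

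The process \emph{succeeds} if $|I|=r+1$, or if $|I|=r$ and $U\ne\varnothing$. In the latter case we add any vertex of $U$ to $I$ to form the output. It \emph{fails} if $|I|\le r$ and $|U|\le\frac s2(r-|I|)$. Otherwise we make the first applicable step from the following list.
\begin{itemize}
\item[(a)] If $f<500$ and $\min_xD_x\le0.95s$, choose a vertex of minimum degree.
\item[(b)] If $f<500$ and some non-solid pair $\{x_1,x_2\}\subset U$, adjacent or not, satisfies $|\Gamma[x_1]\cup\Gamma[x_2]|\le1.8s$, choose both $x_1$ and $x_2$.
\item[(c)] Choose a uniformly random vertex of $U$.
\end{itemize}
The chosen vertices are added to $I$, and the union $X$ of their closed neighborhoods is removed from $U$. Steps (a) and (b) increase $f$ by $1$. By \eqref{eqfree}, the output of a successful run is a free $(r+1)$-set.

\medskip
{\bf The potential.}
Put $c:=0.22$ and
$$\Lambda:=T_s(|U|,r-|I|)-e(U)+\max\Big\{0,\ c\,p(U)-\frac{fs^2}{1000}\Big\}.$$
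Since $r\le1.5s$, we have $c\,p(U)\le csr\le s^2/2$. So the last term vanishes when $f=500$.

\begin{cla}
No step decreases $\Lambda$ in conditional expectation.
\end{cla}

\begin{proof}
We have $2e(X)+\partial(X)=\sum_{v\in X}(D_v-1)$. Hence a step that chooses $i$ vertices and removes $X$ increases $T_s(|U|,r-|I|)-e(U)$ by
\begin{equation}\label{eqstep}
\frac{is^2}2-s|X|+\frac12\sum_{v\in X}D_v+\frac12\partial(X).
\end{equation}
A vertex $x$ can stop being counted in $p(U)$ only if $\Gamma[x]$ meets $X$. In steps (a) and (b), the last term of $\Lambda$ therefore drops by at most $c(|X|+\partial(X))+s^2/1000$. In step (a), with $D=|X|\le0.95s$, the potential grows by at least
$$\frac{(s-D)^2}2-cD-\frac{s^2}{1000}\ge\frac{s^2}{800}-s-\frac{s^2}{1000}\ge0.$$
In step (b) all $D_v$ exceed $0.95s$, and it grows by at least
$$s^2-1.8s\,(0.525s+c)-\frac{s^2}{1000}\ge0.$$

Consider step (c), and write $\partial_x:=\partial(\Gamma[x])$. We sum \eqref{eqstep} over all choices $X=\Gamma[y]$, $y\in U$. As $\sum_y\sum_{v\in\Gamma[y]}D_v=\sum_vD_v^2$, the sum equals
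$$\sum_{x\in U}\Big(\frac{(s-D_x)^2}2+\frac{\partial_x}2\Big).$$
Every term is non-negative, which settles the case $f=500$. Let $f<500$. For a given $x$, at most $D_x+\partial_x$ vertices $y$ satisfy $\Gamma[x]\cap\Gamma[y]\ne\varnothing$. It is thus enough to show that the term of each non-simplicial $x$ is at least $c(D_x+\partial_x)$. Take a non-solid pair $\{x_1,x_2\}\subset\Gamma[x]$. Since (b) does not apply, $D_x+\partial_x\ge|\Gamma[x_1]\cup\Gamma[x_2]|>1.8s$. Consequently,
\begin{align*}
\frac{(s-D_x)^2}2+\frac{\partial_x}2-c(D_x+\partial_x)
&=\frac{(D_x-s)^2-(D_x-s)}2-\frac s2+0.28(D_x+\partial_x)\\
&\ge-\frac18+0.004s>0.\qedhere
\end{align*}
\end{proof}

Initially $\Lambda\ge0.99cN-0.21N\ge2$. At failure, $\Lambda\le s|U|-\frac{s^2}2(r-|I|)\le0$. At success, $\Lambda\le sN+s^2/2\le2n^2$. The process stops after at most $r$ steps, so by the claim it succeeds with probability at least $n^{-2}$.

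\medskip
{\bf The output is dispersed.}
For each $j\in[r]$ there is at most one step with $r-|I|=j$. If this step is of type (c), then, whatever the history, it picks any given vertex with probability at most $\frac2{sj}$. Since $s\ge\sqrt n/3$, we have $\sum_{j\le r}\frac2{sj}\le\rho/2$. Hence, for any fixed set $S'$, the probability that all its elements are picked in steps of type (c) is at most $(\rho/2)^{|S'|}$. At most $1001$ elements of the output $F$ arise in other ways. A union bound over $S'\subset S$ gives
$$\Pr[S\subset F\mid\text{success}]\le n^2\,2^{|S|}(\rho/2)^{|S|-1001}\le n^K\rho^{|S|}.$$
This proves Lemma~\ref{lemA}.\qed

\subsection{Proof of Lemma~\ref{lemB}}

We show that a large set with no solid pair sends too many edges to the rest of the graph. For this we combine the random-order proof of the Caro--Wei bound (see \cite{AS}) with an exchange argument in the style of Fajtlowicz \cite{F}.

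Suppose that the system is not $r$-open. Take a set $J$ with no solid pair and with $|J|=\lceil0.999(r+w)\rceil$. Then $r\le|J|\le7w$ and $w\le2|J|$. Put $V':=V\setminus J$ and $E':=e(V')-T_\sigma(|V'|,r)$. As $\sigma-\frac12=2k$, we have
\begin{equation}\label{eqw}
kw\ge E'+e(J,V')-2k|J|.
\end{equation}
In particular, $E'\le15kw$.

\medskip
{\bf A random independent set.}
Give the vertices of $V'$ independent uniform labels from $[0,1]$, and let $W$ be the set of those with label at most $\rho$. Put $Q:=3\cdot10^6$. Call $W$ \emph{rich} if some free $(r+1)$-subset of $V$ has at most $Q$ elements outside $W$.

We have $\Pr[W\text{ is rich}]<n^{-3}$. Indeed, otherwise condition on this event and let $F$ be such a free set. Only sets $S$ with $|S|\le k$ can lie in $F$, and for them
$$\Pr[S\subset F]\le n^3(k+1)^Q\rho^{|S|-Q}\le n^K\rho^{|S|}.$$
So the system would be $r$-open.

Let $I$ consist of the vertices of $W$ whose label is smaller than the labels of all their neighbors in $V'$. This set is independent in $G$. If $|I|>r$ then $W$ is rich, so $\E\max\{0,|I|-r\}\le n^{-2}$. For $v\in V'$ put $D_v:=|\Gamma[v]\cap V'|$ and
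$$\pi_v:=\Pr[v\in I]=\int_0^\rho(1-x)^{D_v-1}\,dx=\frac{1-(1-\rho)^{D_v}}{D_v}.$$
Call $v$ \emph{light} if $D_v\le0.95\sigma$. Put
$$\ell_v:=\frac{2\sigma-D_v}{\sigma^2}=\frac1{D_v}\Big(1-\Big(1-\frac{D_v}\sigma\Big)^2\Big).$$
If $D_v\ge\sigma/4$, then $\pi_v\ge1/D_v-n^{-4}$. If $D_v<\sigma/4$, then $\pi_v\ge3/\sigma$ by monotonicity, while $\ell_v\le2/\sigma$. Hence $\pi_v\ge\ell_v-n^{-4}$ for all $v$, and $\frac{399}{400}\pi_v\ge\ell_v-n^{-4}$ for light $v$. Moreover, $\sum_v\ell_v=r-2E'/\sigma^2$. If $\lambda$ denotes the sum of $\pi_v$ over the light vertices, then
$$r+n^{-2}\ge\E|I|\ge r-\frac{2E'}{\sigma^2}+\frac\lambda{400}-n^{-3}.$$
It follows that $E'\ge-1$ and $\lambda\le800(E'+1)/\sigma^2$. Let $I'$ be $I$ without its light vertices, and put $\delta:=\max\{0,r-|I'|\}$. Then
\begin{equation}\label{eqdelta}
\E\delta\le r-\E|I|+\lambda+n^{-2}\le\frac{802(E'+1)}{\sigma^2}\le\frac{4000\,w}k\le4000.
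\end{equation}
By Markov's inequality, with probability at least $0.99$ the set $W$ is not rich and $\delta\le10^6$. We call such outcomes \emph{typical}. For them, $|I'|=r-\delta$.

\medskip
{\bf Exchanges.}
Put $B:=k^{2/3}$, and let $J_0$ be the set of vertices of $J$ with more than $B$ neighbors in $J$. No edge inside $J$ is solid, so $|J_0|\le2C^2k^{1/3}$. Also, $J_0=\varnothing$ unless $|J|>B$. Thus $|J_0|=o(|J|)$. For $i=0,1$, let $Y_i$ be the set of vertices of $J\setminus J_0$ with at most $i$ neighbors in $I'$.

\begin{cla}
For a typical outcome, $|Y_0|\le(B+1)\delta$ and $|Y_1|\le r+(2B+2)\delta$.
\end{cla}

\begin{proof}
If the first inequality fails, we greedily find $\delta+1$ pairwise non-adjacent vertices in $Y_0$. Together with $I'$ they show that $W$ is rich.

Suppose that the second inequality fails. We modify $I'$ in $\delta+1$ rounds, using a pool of vertices that initially equals $Y_1$. Let $I''$ be the part of $I'$ that has not been removed so far. As long as the pool has more than $r\ge|I''|$ vertices, either one of them has no neighbor in $I''$, or two of them have the same unique neighbor in $I''$. In the first case add that vertex. In the second case add both vertices and remove their neighbor. Then delete from the pool the added vertices and their neighbors, at most $2B+2$ vertices in all. The pool is large enough for all $\delta+1$ rounds. The final set has $r+1$ elements, and the only edges inside it join two vertices of $J$ added in the same round. It is free by \eqref{eqfree}, and it has at most $2\delta+2\le Q$ elements outside $W$. So $W$ is rich, a contradiction.
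\end{proof}

For every typical outcome we now have
$$e(J,I')\ge2|J\setminus J_0|-|Y_0|-|Y_1|\ge2|J|-r-2|J_0|-(3B+3)\delta.$$
By \eqref{eqdelta}, $B\,\E\delta=O(wk^{-1/3})=o(|J|)$. Since $2|J|-r\ge|J|$, we obtain $\E\,e(J,I')\ge0.98(2|J|-r)$. On the other hand, each vertex of $V'$ belongs to $I'$ with probability at most $1/(0.95\sigma)\le1/(1.9k)$. Therefore
$$e(J,V')\ge1.86\,k\,(2|J|-r).$$
Substituting this and $E'\ge-1$ into \eqref{eqw}, we get
$$w\ge1.72|J|-1.86r-\frac1k\ge1.718w-0.142r-\frac1k.$$
This is incompatible with $w\ge0.4r$. Lemma~\ref{lemB} is proved, and with it Theorem~\ref{thmmain}.\qed

\end{document}
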